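\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{mainthm}{Main Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\eps}{\varepsilon}
\newcommand{\reals}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Test}{\textsc{Test}}
\setlist{itemsep=2pt,topsep=3pt}

\title{Optimal Contracts for All Substitutes and Complements\\ in Quasi-Polynomial Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the combinatorial action model of contract design, an agent responds to a linear contract by choosing a subset of $n$ costly actions. Known exact algorithms for the principal need two ingredients: a small number of critical values, and a way to answer demand queries. Baldwin, D\"utting, Feldman and Schlesinger recently supplied the first ingredient for the class of \emph{All Substitutes and Complements} (ASC), which contains the gross substitutes, ultra and supermodular rewards. The second ingredient has been available only for subclasses, and by unrelated methods.

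We show that a demand query for every ASC function can be answered exactly, by a deterministic algorithm that uses only value queries, in quasi-polynomial time. For $L$-bit data the running time is $n^{O(\log^2 n)}L^{O(\log n)}$. An optimal contract for every ASC reward can therefore be computed within the same bound. The algorithm recurses on instances that are smaller by a constant factor. Its main component is a certificate of optimality, in the form of a tree of price vectors of logarithmic depth.
\end{abstract}

\section{Introduction}

Algorithmic contract design studies how a principal should pay for effort that she cannot observe~\cite{DFT26}. In the \emph{combinatorial action model} of D\"utting, Ezra, Feldman and Kesselheim~\cite{DEFK21}, an agent picks a set $S$ out of $n$ actions, bears an additive cost, and makes a project succeed with probability $f(S)$. The principal offers him a share $\alpha$ of the proceeds, and looks for the share that is best for her.

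The standard way to find this share is to list the \emph{critical values} of $\alpha$, at which the agent changes his choice. This works when there are few critical values and the agent's problem, a \emph{demand query}, can be solved with value queries. Both conditions hold for gross substitutes~\cite{DEFK21}, supermodular~\cite{DFG24,VDPP24} and ultra~\cite{FY25} rewards.

Baldwin, D\"utting, Feldman and Schlesinger~\cite{BDFS26} identified a common reason for the first condition. They call a function \emph{All Substitutes and Complements} (ASC) if every elementary change in its demand adds a set of items, removes a set of items, or swaps one item for another. They prove that ASC contains the three classes above and has $O(n^2)$ critical values. They also conjecture that, under two natural axioms, no larger demand type has polynomially many.

Their work leaves the second condition open for ASC. Their demand algorithm scans all possible elementary changes, and ASC allows exponentially many. The algorithms for the subclasses do not suggest a common extension either. Gross substitutes and ultra functions are handled greedily, while the supermodular case is submodular function minimization, which rests on convexity. To the best of our knowledge, no subexponential algorithm for the whole class has been published. It was thus conceivable that ASC rewards have few critical values, but that finding them is NP-hard or takes exponentially many queries.

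In this work we show that they can be found in quasi-polynomial time.

\subsection{Our Contribution}

\paragraph{Demand queries and optimal contracts.}
We say that an instance has \emph{$L$-bit data}, where $L\ge2$, if all values, prices and costs have a common denominator, and this denominator and all numerators have at most $L$ bits.

\begin{mainthm}[Theorem~\ref{thm:demand}]
A demand query for any ASC function with $L$-bit data can be answered exactly, by a deterministic algorithm with value oracle access, in time $n^{O(\log^2 n)}L^{O(\log n)}$.
\end{mainthm}

\begin{mainthm}[Corollary~\ref{cor:contract}]
For any ASC reward function and additive costs with $L$-bit data, an optimal contract can be computed with value oracle access in time $n^{O(\log^2 n)}L^{O(\log n)}$.
\end{mainthm}

No genericity assumption is needed, and the algorithm is not told which items are substitutes and which are complements. For rewards that can be evaluated in polynomial time, neither problem is NP-hard unless all of NP can be solved in quasi-polynomial time. Our bound is not polynomial, and its constants are large. Whether polynomial time is achievable remains open.

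\paragraph{Techniques.}
A bundle is optimal for an ASC function if no subset, superset or swap improves it. If the bundle has moderate size, this can be checked by solving two instances that are smaller by a constant factor. The difficulty is that the best bundles we know may all be nearly empty or nearly full, while a better one is hidden in between.

To rule this out, we write the given prices as an average of other prices, at which a few items can be fixed, and then repeat. The result is a tree. Two facts allow us to cut it at depth $O(\log n)$. First, there is a measure of suboptimality, the \emph{defect}, that is convex in prices and loses nothing when items are fixed (Lemma~\ref{lem:defect}). Second, the averaging can be arranged so that the range of prices in which we may move tends to grow geometrically along a random branch (Lemma~\ref{lem:drift}).

We use this tree twice. Given two sufficiently different bundles of moderate size that are within $\sigma$ of optimal, it yields approximate demand queries with error $\sigma/\mathrm{poly}(n)$. Given such approximate queries, it yields either an exact optimum or two such bundles within $\sigma/2$ of optimal. We alternate between the two steps.

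\paragraph{Broader impact.}
The Configuration LP of a combinatorial auction can be solved with polynomially many demand queries~\cite{BN09}. For ASC bidders it can therefore be solved in quasi-polynomial time with value queries. In the language of discrete optimization, we obtain a single algorithm that covers both $\mathrm{M}^\natural$-concave maximization and submodular minimization of set functions, using only the directions in which demand can change.

\subsection{Further Related Work}

\paragraph{Combinatorial contract design.}
The closest work is~\cite{BDFS26}. Besides bounding the number of critical values, it gives polynomial-time algorithms for demand types inside ASC that have polynomially many directions. For submodular rewards, the optimal contract is hard to approximate with value queries~\cite{EFS24}, and finding it exactly takes exponentially many demand queries~\cite{DFGR26}. Approximation schemes for general rewards~\cite{DEFK25} assume a demand oracle, which is the primitive that we construct.

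\paragraph{Demand types and discrete optimization.}
Demand types are due to Baldwin and Klemperer~\cite{BK19}. Up to a change of sign, ASC contains several classes studied in optimization. These include submodular functions, which can be minimized in polynomial time~\cite{GLS81,IFF01,Sch00}, the $3$-distant submodular functions, for which Mizutani~\cite{Miz24} proved the same, and the finite-valued valuated $\Delta$-matroids of~\cite{CCLV25}. Several of our tools have classical counterparts. Certifying optimality by a convex combination of price vectors is the basis of combinatorial submodular minimization~\cite{IFF01,Sch00}. Our ladders play the role of the principal partition~\cite{Fuj05}, Lemma~\ref{lem:faces} is a form of the law of aggregate demand~\cite{HM05}, and our line searches use Dinkelbach's method~\cite{Din67}.

\section{Model and Preliminaries}

This section recalls the contract model and the results that we take from earlier work.

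\subsection{The Combinatorial Contracts Model}

Let $N$ be a set of $n$ actions, which we also call items. For $p\in\reals^N$ and $u:2^N\to\reals$, write $p(S)=\sum_{i\in S}p_i$ and $u_p(S)=u(S)-p(S)$. The characteristic vector of $S$ is $\chi_S$, and $\one=\chi_N$. A \emph{value query} returns $u(S)$. A \emph{demand query} returns a member of $D_u(p)=\arg\max_S u_p(S)$.

An instance consists of a reward function $f:2^N\to[0,1]$ and costs $c\in\reals^N_{\ge0}$. Under the contract $\alpha\in[0,1]$, the agent chooses a set $S_\alpha$ that maximizes $\alpha f(S)-c(S)$, breaking ties toward larger $f(S)$. The principal maximizes $(1-\alpha)f(S_\alpha)$. The \emph{critical values} are the breakpoints of $\alpha\mapsto\max_S(\alpha f(S)-c(S))$, and some optimal contract is $0$ or a critical value.

The Eisner--Severance technique~\cite{ES76,DFG24,VDPP24} lists the critical values with a number of best-response computations that is polynomial in their number. It needs best responses only at $0$, at $1$, and at points where two of the lines $\alpha f(S)-c(S)$ cross.

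\subsection{ASC Functions}

Two sets are \emph{neighbors} if one contains the other, or if one is a \emph{swap} $S-i+j$ of the other set $S$, where $i\in S$ and $j\notin S$.

\begin{definition}[ASC]
A function $u:2^N\to\reals$ is \emph{ASC} if $S$ and $T$ are neighbors whenever $D_u(p)=\{S,T\}$ for some $p\in\reals^N$.
\end{definition}

This is the demand-type description of the class~\cite[Proposition~3.4 and Lemma~D.2]{BDFS26}. We do not require $u$ to be monotone or non-negative. Both can be arranged by adding an affine function, which only translates the prices.

\begin{proposition}[{\cite[Theorem~4.1, Lemmas~5.1 and~5.2]{BDFS26}}]\label{prop:known}
An ASC reward function has $O(n^2)$ critical values. Moreover, for every ASC function $u$:
\begin{enumerate}[label=(\roman*)]
\item $S\in D_u(p)$ if and only if $u_p(S)\ge u_p(T)$ for every neighbor $T$ of $S$.
\item If $S\in D_u(p)$, and $q$ differs from $p$ in one coordinate, then $D_u(q)$ contains a neighbor of $S$ (possibly $S$ itself).
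\end{enumerate}
\end{proposition}

We refer to (i), which~\cite{BDFS26} attribute to Baldwin's thesis, as the \emph{local criterion}.

\paragraph{Faces and discounts.}
For $A\subseteq B$, the \emph{face} $J=[A,B]$ consists of the sets $U$ with $A\subseteq U\subseteq B$. Its \emph{endpoints} are its bottom $A$ and its top $B$. Its \emph{free items} are $B\setminus A$, and its \emph{dimension} is their number. A set $S\in J$ is \emph{$\xi$-optimal in $J$ at $p$} if $u_p(S)\ge\max_J u_p-\xi$, and \emph{optimal} if $\xi=0$. The default face is $2^N$ and the default price is $0$. A face is \emph{solid} at $p$ if both endpoints are optimal in it at $p$.

A \emph{discount} of $\tau\in\reals$ lowers every price by $\tau$. We write $\varphi_J(\tau)=\max_{U\in J}(u(U)+\tau|U|)$. Throughout, $n$ exceeds a sufficiently large absolute constant. Smaller instances are solved by enumeration.

\section{The ASC Machinery}

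In this section we collect the structural facts on which the algorithm rests. The function $u$ is ASC throughout.

\subsection{Faces and Ladders}

\begin{lemma}[Closure]\label{lem:closure}
The following operations preserve ASC: positive scaling; subtracting prices; restricting to a face; passing to the complement $S\mapsto u(N\setminus S)$; raising the values of $\emptyset$ and $N$; and projecting onto $R\subseteq N$, which gives $u^R(X)=\max\{u(U):U\cap R=X\}$.
\end{lemma}
\begin{proof}
Scaling, prices and complements are immediate, and a restriction is simulated by extreme prices. After raising, a two-element demand set either contains $\emptyset$ or $N$, and is then nested, or was already a demand set of $u$.

Suppose that $D_{u^R}(p)=\{X,Y\}$, and extend $p$ by zeros. Every set in $D_u(p)$ meets $R$ in $X$ or in $Y$, and both cases occur. The graph of a polytope is connected, so the convex hull of the characteristic vectors of $D_u(p)$ has an edge that joins a set $S$ of the first kind to a set $T$ of the second. A small change in prices makes $\{S,T\}$ the demand set. Thus $S$ and $T$ are neighbors, and hence so are $X$ and $Y$.
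\end{proof}

\begin{lemma}[Changing the face]\label{lem:faces}
Let $S$ be optimal in a face $J$.
\begin{enumerate}[label=(\roman*)]
\item If $J'$ arises from $J$ by fixing a free item or releasing a fixed one, then some neighbor of $S$ is optimal in $J'$.
\item If $J'$ arises by adding an item $i$ to the bottom or to the top of $J$, then this neighbor can be taken to be a superset of $S$ or a swap $S-j+i$.
\item If $A\subseteq A'$ and $B\subseteq B'$, then $\varphi_{[A',B']}(\tau)-\varphi_{[A,B]}(\tau)$ is non-decreasing in $\tau$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (i) is Proposition~\ref{prop:known}(ii) with an extreme price for the item. In (ii), either $S$ is optimal in $J'$, or $i\notin S$ and every optimal set of $J'$ contains $i$. For (iii), enlarge first the top and then the bottom, one item at a time. By (ii), the largest size of an optimal set at discount $\tau$ never drops. This size is the right derivative of $\varphi$.
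\end{proof}

\begin{lemma}[Ladders]\label{lem:ladder}
Let $S\ne B$ be optimal in $[A,B]$ at discount $\tau$. Let $\tau'\ge\tau$ be the least discount at which $S$ ties with a proper superset $S'\subseteq B$. Then $S$ is optimal at all discounts in $[\tau,\tau']$, and $S'$ is optimal at $\tau'$. Consequently, an optimal set has an optimal superset at every larger discount, and an optimal subset at every smaller discount.
\end{lemma}
\begin{proof}
A larger discount does not help the subsets or the swaps of $S$ relative to $S$, and no superset is better before $\tau'$. Apply the local criterion. The last assertion follows by iterating and by taking complements.
\end{proof}

Starting from $S_0=A$, the lemma produces a chain $S_0\subsetneq S_1\subsetneq\dots$ that ends at $B$, and discounts $\tau_0\le\tau_1\le\dots$ such that both $S_t$ and $S_{t+1}$ are optimal at $\tau_t$. We call this a \emph{ladder} of the face, and its sets \emph{rungs}. It can be computed with $O(n^2)$ optimizations over subfaces. To find $S_{t+1}$, start with $U=B$ and optimize over $[S_t,B]$ at the discount where $U$ ties with $S_t$. If the optimum is strictly better, take it as the new $U$ and repeat. The size of $U$ drops each time.

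The next lemma says that little is lost by restricting to a face whose endpoints are nearly optimal and which fixes few items.

\begin{lemma}\label{lem:forcing}
If $A\subseteq B$ are both $\xi$-optimal and $\|r\|_\infty\le\eta$, then
\[
\max_{[A,B]}u_r\ \ge\ \max u_r-2\xi-2\eta\,(|A|+|N\setminus B|).
\]
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:faces}(iii), the loss from restricting $2^N$ to $[A,N]$ can only grow when all prices rise by $\eta$. The prices then lie in $[0,2\eta]$, so the set $A$ shows that the loss is at most $\xi+2\eta|A|$. Likewise, the loss from restricting $[A,N]$ to $[A,B]$ can only grow when all prices fall by $\eta$. They then lie in $[-2\eta,0]$, so $B$ shows that this loss is at most $\xi+2\eta|N\setminus B|$.
\end{proof}

\subsection{The Defect of a Face}

We measure how far a face is from being solid in terms of prices, rather than utilities.

\begin{definition}[Defect]
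The \emph{defect} $\Delta(J,q)$ of $J=[A,B]$ at $q$ is the least $E\ge0$ for which there is a vector $r$ with $q\le r\le q+E\one$, such that $A$ is optimal in $J$ at $r$ and $B$ is optimal in $J$ at $r-E\one$.
\end{definition}

The defect depends only on the prices of free items, and it vanishes exactly when $J$ is solid.

\begin{lemma}\label{lem:defect}
Let $J=[A,B]$, and let $v=\max_J u_q-u_q(A)$.
\begin{enumerate}[label=(\roman*)]
\item $\Delta(J,q)$ is convex in $q$.
\item $v\le n\Delta(J,q)$. If $u_q(A)=u_q(B)$, then also $\Delta(J,q)\le2v$.
\item Let $S\in J$. If $[A,S]$ is solid at $q$ and no swap within $J$ improves $S$ at $q$, then $\Delta(J,q)\le\Delta([S,B],q)$.
\end{enumerate}
\end{lemma}
\begin{proof}
The conditions in the definition are linear inequalities in $(q,r,E)$, which gives (i). In (ii), optimality of $A$ at $r$ gives $u_q(U)-u_q(A)\le(r-q)(U\setminus A)\le nE$. For the second inequality, take $r=q+v\one$ and $E=2v$.

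For (iii), let $(r,E)$ attain the defect of $[S,B]$, and set $r=q$ on $S$. At $r$, no superset improves $S$, by the choice of $r$. No subset improves it, since $[A,S]$ is solid. No swap improves it, since only items outside $S$ have become more expensive. So $S$ is optimal in $J$ at $r$, and so is $A$, which ties with it. By Lemma~\ref{lem:ladder}, some superset of $S$ is optimal in $J$ at $r-E\one$. Hence $B$ is optimal in $J$ at that price.
\end{proof}

\section{Testing Whether a Face Is Solid}\label{sec:test}

In this section we present our main subroutine, \Test. It either finds a set that comes close to competing with the endpoints of a face, or certifies that the face is almost solid. We describe it and state its guarantee in Section~\ref{sec:procedure}, and prove the guarantee in Section~\ref{sec:analysis}.

Fix an ASC function $g$ and an integer $k$ with $1\le k\le c_0n$, where $c_0$ is a small constant. A face is \emph{small} if its dimension is at most $n-k$. We assume a \emph{solver} that optimizes over any small face at any price. A set $S$ is \emph{central} if $k\le|S|\le n-k$.

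The subsets of a central set form a small face, and so do its supersets. By Lemma~\ref{lem:faces}(i), we can therefore follow an optimal set while items are fixed or released one at a time, for as long as this set stays central. Each step takes two solver calls and a scan of the swaps, and we keep the current set whenever it remains optimal. We call this a \emph{walk}. It is the path-following method of~\cite{BDFS26}, with the solver in place of enumeration.

\subsection{The Procedure}\label{sec:procedure}

\paragraph{Calls and witnesses.}
A \emph{call} is a tuple $(J,q,a,b)$, where $J=[A,B]$, $g_q(A)=g_q(B)$ and $a,b>0$. Its \emph{width} is $w=a+b$, and we maintain the invariant $a,b\ge w/20$. For $U\in J$ let
\[
s(U)=g_q(A)-g_q(U),\qquad \ell(U)=|U\setminus A|,\qquad \bar\ell(U)=|B\setminus U|.
\]
We call $s(U)$ the \emph{slack} of $U$. The set $U$ is \emph{close} if $s(U)<\min\{a\ell(U),b\bar\ell(U)\}$, and it is a \emph{witness} if in addition $s(U)<kw$. Every set of negative slack is a witness, and so is every close set that is not central. A call either returns a witness or \emph{accepts}.

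\begin{lemma}[Line search]\label{lem:line}
Let $z\in[-a,b]^N$ be supported on the free items, with $z(N)=0$, and let it be a multiple of an integer vector with entries in $[-n,n]$. Given a central $U\in J$ with $s(U)+z(U)\le0$, polynomially many solver calls find either a witness or some $\lambda\in[0,1]$ such that $J$ is solid at $q+\lambda z$.
\end{lemma}
\begin{proof}
If $s(U)<0$, return $U$. Otherwise choose $\lambda\in[0,1]$ with $s(U)+\lambda z(U)=0$, so that $U$ ties with both endpoints at $q+\lambda z$. At this price, walk from $[U,U]$ to $J$ by releasing items. If the set never changes, then $J$ is solid. Otherwise the walk stops at a set $V$ with
\[
s(V)<-\lambda z(V)\le\min\{a\ell(V),b\bar\ell(V)\}.
\]
If $V$ is not central, it is a witness. If it is central, then it is optimal in $J$, and we repeat with $V$ in place of $U$. The next parameter $\lambda'$ is smaller than $\lambda$. The next such set $V'$ is better than $V$ at $\lambda'$ and no better at $\lambda$, so $z(V')>z(V)$. As $z(\cdot)$ takes $O(n^2)$ values, there are $O(n^2)$ repetitions.
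\end{proof}

\paragraph{Leaves.}
The procedure uses small absolute constants $\beta,\nu>0$, a depth limit $D$, and thresholds $W_d=(1+\nu)^dW$ for a parameter $W$. It also uses a \emph{base routine}, which we supply separately in each application. The base routine must return a witness or accept, and it may accept only if $J$ is solid at $q$. A call at depth $d$ is a leaf in the following cases, checked in this order.
\begin{itemize}
\item If $J$ is small, use the solver. Return a set of negative slack if there is one, and otherwise accept.
\item If $w\ge W_d$, run the base routine.
\item If $d=D$, accept. We call such a leaf \emph{open}.
\end{itemize}
Every other call performs a \emph{sweep}, which may be followed by a \emph{repair}. We describe both for $a\le b$. If $a>b$, we apply the same steps to the complemented function. This exchanges the roles of $A$ and $B$ and of $a$ and $b$, and leaves slacks and defects unchanged.

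\paragraph{The sweep.}
The sweep keeps a \emph{pool} $Q$ of free items, initially empty, and proceeds in rounds. Each round computes a ladder of $[A,A\cup Q]$ for $g_q$. We cut it at the first $m$ such that $[S_m,B]$ is small, or $S_m=A\cup Q$, or $\tau_m>a+9w$, and we then set $\tau_m=a+9w$. Let $P=S_m\setminus A$ and $h=\beta w$. For $0\le t\le m$ define
\[
q_t(\tau)=q-\tau\chi_P+\theta_t(\tau)\chi_{B\setminus S_m},
\qquad
\theta_t(\tau)=\frac{s(S_t)+\tau|S_m\setminus S_t|}{|B\setminus S_m|}.
\]
This price discounts $P$ and adjusts the other free items so that $S_t$ ties with $B$. It is affine in $\tau$. Since $s(S_{t+1})=s(S_t)+\tau_t|S_{t+1}\setminus S_t|$, we have
\begin{equation}\label{eq:glue}
q_t(\tau_t)=q_{t+1}(\tau_t)\qquad\text{for }t<m.
\end{equation}
The round continues as follows.
\begin{enumerate}
\item If $\tau_0<a$, start a repair with the set $S_1$.
\item If some swap $S_t-i+j\in J$, where $1\le t\le m$, improves $g_q(S_t)$ by more than $a/2$, add $j$ to $Q$ and start a new round.
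\item For $t=0,\dots,m$ make the \emph{side call} $\big([S_t,B],\,q_t(0),\,(1-\beta^2)\tau_t,\,(1-\beta^2)b\big)$. Suppose that one of them returns a set $U$. If $U$ is close for the present call, start a repair with $U$. If it is not, add $U\setminus A$ to $Q$ and start a new round.
\item Make the \emph{reverse call} $\big(J,\,q_0(-h),\,a-\beta^2w,\,b-h\big)$. If it returns a set, start a repair with that set. Otherwise accept.
\end{enumerate}

\paragraph{The repair.}
A repair starts with a close set $U$, as we verify below. If $s(U)<kw$, it returns $U$. Otherwise $U$ is central, and we run the line search with
\[
z=-\frac{s(U)}{\ell(U)}\chi_{U\setminus A}+\frac{s(U)}{\bar\ell(U)}\chi_{B\setminus U}.
\]
If this finds a witness, we return it. If it finds $\lambda$, we make the \emph{retreat call}
\[
\big(J,\ q-\beta\lambda z,\ (1-20\beta)a,\ (1-20\beta)b\big).
\]
If that call accepts, so do we. If it returns a set, we repeat the repair with that set.

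All three kinds of recursive call preserve the invariant on the parameters when $\beta$ is small. For side calls, note that $a\le\tau_t$ and $\tau_t+b\le10w\le20b$. For the reverse call, note that $a-\beta^2w\ge(1-\beta)w/20$.

\paragraph{The certificate tree.}
Suppose that the root call accepts. We form a tree of accepting calls, with probabilities on its edges.
\begin{itemize}
\item If a call accepts in a sweep, its children are the calls of the last round. The reverse call has probability $1/2$. Side call $t$ has probability $\mu_t/2$, where $\tau_{-1}=h$ and
\[
\mu_t=\frac h{\tau_{t-1}}-\frac h{\tau_t}\quad(t<m),\qquad \mu_m=\frac h{\tau_{m-1}}.
\]
Thus $\mu_t+\dots+\mu_m=h/\tau_{t-1}$.
\item If a call accepts in a repair, one child is the last retreat call, with probability $1/(1+\beta)$. The other child is an \emph{auxiliary leaf} with face $J$ and price $q+\lambda z$.
\end{itemize}
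These probabilities define a random path from the root to a leaf $\omega$, which has a face $J_\omega$ and a price $q_\omega$. Let $G_\omega$ be the set of free items of the root that belong to none of the sets $P$ of the accepting sweeps on this path. These items are still free at $\omega$.

A family of vectors $(z_\omega)$ is \emph{admissible} if it has the following properties. Each $z_\omega$ is supported on $G_\omega$, and $\|z_\omega\|_\infty\le w/40$ for every width $w$ on the path to $\omega$. At open leaves $z_\omega=0$, and at all other leaves $J_\omega$ is solid at $q_\omega+z_\omega$. The zero family is always admissible.

\begin{theorem}\label{thm:test}
There are absolute constants $\beta,\nu,c_0,C_1>0$ with the following property. Let the root call be $([A_0,B_0],p,w_0/2,w_0/2)$, where $w_0\le W$, and let its endpoints be $nW$-optimal in $[A_0,B_0]$ at $p$. Then, for a suitable $D=O(\log(nW/w_0))$:
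\begin{enumerate}[label=(\roman*)]
\item \Test{} uses $n^{O(D)}$ operations, solver calls and runs of the base routine. Every returned set is a witness, and every pool has at most $C_1k$ items.
\item A call at depth $d$ has $\|q-p\|_1\le C_1kW_d$. If $U$ is one of its endpoints or a set with which it runs a repair, then $g_p(U)\ge g_p(A_0)-C_1kW_d$.
\item If the root accepts, then the random leaf is open with probability at most $1/n$. For $x>0$, the random path meets a width below $xw_0$ with probability at most $x^{1/50}$.
\item If the root accepts, $(z_\omega)$ is admissible and $\bar z=\E[z_\omega]$, then $A_0$ is $(w_0/n)$-optimal in $[A_0,B_0]$ at $p+\bar z$.
\end{enumerate}
\end{theorem}

\subsection{Analyzing the Procedure}\label{sec:analysis}

We begin with the growth of the width, which also fixes $\beta$. Let $\kappa=1/50$. Assign the potential $w^{-\kappa}$ to a call of width $w$, and the potential $0$ to an auxiliary leaf.

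\begin{lemma}\label{lem:drift}
For a small enough constant $\beta$ there is a constant $c_1>0$ such that, at every internal node of the certificate tree, the expected potential of the next node is at most $(1-c_1)w^{-\kappa}$.
\end{lemma}
\begin{proof}
Scale so that $w=1$. At a repair, the expectation is $(1-20\beta)^{-\kappa}/(1+\beta)=1-0.6\beta+O(\beta^2)$.

At a sweep, draw $t$ according to $\mu$. Let $a\le x<a+9$, and let $t'$ be the first index with $\tau_{t'}>x$. Then $\Pr[\tau_t>x]=h/\tau_{t'-1}\ge\beta/x$. Using $a\le1/2$,
\begin{align*}
\E\big[(\tau_t+b)^{-\kappa}\big]
&\le1-\kappa\int_a^{a+9}\frac{\beta\,dx}{x(x+b)^{1+\kappa}}
\le1-\frac{\kappa\beta}{10^\kappa}\int_0^9\frac{dy}{(\frac12+y)(1+y)}\\
&=1-\frac{2\ln1.9}{10^\kappa}\,\kappa\beta\ \le\ 1-1.2\kappa\beta.
\end{align*}
The factor $1-\beta^2$ in the side calls adds $O(\beta^2)$. The reverse call has potential $(1-\beta-\beta^2)^{-\kappa}=1+\kappa\beta+O(\beta^2)$. The overall expectation is at most $1-0.1\kappa\beta+O(\beta^2)$.
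\end{proof}

We set $\nu=c_1/4$. Next we examine the sets that recursive calls return. Suppose that $|Q|\le Ck$, for the constant $C$ of Lemma~\ref{lem:pool} below, and that Step~1 does not apply. Then $0\le s(S_t)\le10w|Q|$. If $c_0$ is small enough in terms of $C$ and $\beta$, then the face $[A,A\cup Q]$ is small, $|B\setminus S_m|\ge n/2$, and
\begin{equation}\label{eq:theta}
0\le\theta_t(0)\le\beta^2b,\qquad -\beta^2w\le\theta_0(-h)\le0.
\end{equation}
Let $U$ be a witness for side call $t$. Its slack in that call equals
\[
s(U)-\theta_t(0)\,|B\setminus(U\cup S_m)|\ =\ s(U)-s(S_t)+\theta_t(0)\,|U\setminus S_m|.
\]
Together with~\eqref{eq:theta}, these two expressions give
\begin{equation}\label{eq:side}
s(U)<b\bar\ell(U),\qquad s(U)-s(S_t)<\min\big\{(1-\beta^2)\tau_t|U\setminus S_t|,\ 10kw\big\}.
\end{equation}

\begin{lemma}\label{lem:pool}
Every new round enlarges the pool, and $|Q|\le Ck$ at all times, where $C$ depends only on $\beta$.
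\end{lemma}
\begin{proof}
The argument applies to every initial segment of the rounds, so by induction we may use~\eqref{eq:side}. Let $\delta=\beta^2w/20$, and let
\[
\psi(\tau)=\max_{U\in[A,A\cup Q]}\big(\tau\ell(U)-s(U)\big)\ge0.
\]
Assign a \emph{level} in $[a,10w]$ to each update of $Q$. In Step~2 the level is $\tau_{t-1}$. In Step~3 it is $\tau_t$, except that it is $\tau_{m-1}$ if $t=m$ and $[S_m,B]$ is small. An update of level $\tau$ has three properties.
\begin{enumerate}[label=(\alph*)]
\item \emph{Just before it, $\psi(\tau)\le10kw$.} The maximum is attained by a rung $S$ for which $[S,B]$ is not small. This rung has $\ell(S)<k$ and $s(S)\ge0$.
\item \emph{It adds at least one item, and for every $\tau'\ge\tau$ it raises $\psi(\tau')$ by at least $\delta$ per added item.} The rung $S_t$ attains $\psi(\tau)$ before the update. In Step~2 the swap beats it by $a/2\ge\delta$. In Step~3 the set $U$ beats it by $\delta|U\setminus S_t|>0$, by~\eqref{eq:side}. In the exceptional case this holds because $U$ has negative slack in the side call, so that $s(U)<s(S_m)$. Lemma~\ref{lem:faces}(iii) extends the gain to all $\tau'\ge\tau$.
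\item \emph{It adds at most $200(k+|Q|)$ items.} In Step~3 the set $U$ is not close, so~\eqref{eq:side} gives $a\ell(U)\le s(U)\le10w(|Q|+k)$.
\end{enumerate}
Let $x_j$ be the number of items added at levels above $\tau'=10w-j\delta/2$. Then $x_0=0$. Consider the last update whose level exceeds $\tau'-\delta/2$; if there is none, then $x_{j+1}=0$. Just before this update, $Q$ consists of at most $x_j$ items added at levels above $\tau'$, and some number $y$ of other items. Since $\psi$ is non-decreasing with slope at most $|Q|$, properties (a) and (b) give
\[
\delta y\le\psi(\tau')\le10kw+\tfrac\delta2(x_j+y).
\]
So $|Q|\le2x_j+400k/\beta^2$ at that moment, and (c) gives $x_{j+1}\le201(2x_j+400k/\beta^2)+200k$. After $\lceil400/\beta^2\rceil$ steps of this recurrence, all levels are covered.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:test}]
\emph{Part (i).} We argue by induction from the leaves. Every repair starts with a close set of slack $O(kw)$. In Step~1 this holds because $s(S_1)<a\ell(S_1)\le b\bar\ell(S_1)$ and $\ell(S_1)\le Ck$. In Step~3 it follows from~\eqref{eq:side}. In Step~4 the price change $y=q_0(-h)-q$ sums to zero and has entries in $[-\beta^2w,h]$. The slack of $U$ in the reverse call is $s(U)+y(U)$, and
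\[
-y(U)\le\min\{\beta^2w\,\ell(U),\ h\bar\ell(U),\ h|P|\},
\]
which proves the claim in this case too.

Suppose that a retreat call made for $U$ returns $V$. The slack of $V$ in that call is $s(V)-\beta\lambda z(V)$, and $z(V)\le\min\{b\ell(V),a\bar\ell(V),s(U)\}$. As $a\le b\le20a$, the set $V$ is close. Since $s(U)\ge kw$, we also have
\[
s(V)<(1-20\beta)kw+\beta s(U)\le s(U)-19\beta kw.
\]
So a repair is repeated $O(1)$ times, and any set that it returns is a witness. A sweep has at most $n+1$ rounds. Each call therefore makes $O(n^2)$ recursive calls.

\emph{Part (ii).} When a call of width $w$ makes a recursive call, the price changes by $s(S_t)$, by $2h|P|$, or by at most $2\beta s(U)$ in the $\ell_1$ norm. Each of these is $O(kw)$. The new endpoints, and the sets used in a repair, have slack $O(kw)$. A call at depth $i$ that is not a leaf has $w<W_i$, and $\sum_{i\le d}W_i\le(1+1/\nu)W_d$. Summing along the path from the root proves the claim.

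\emph{Part (iii).} By Lemma~\ref{lem:drift}, the potential along the random path is a non-negative supermartingale. The maximal inequality gives the bound $x^\kappa$. An open leaf has depth $D$ and width below $W_D$, so
\[
\Pr[\omega\text{ is open}]\cdot\frac{W_D}{w_0}
\le(1-c_1)^D\Big(\frac{W_D}{w_0}\Big)^{1+\kappa}
\le e^{-c_1D/2}\Big(\frac W{w_0}\Big)^2.
\]
We choose $D=O(\log(nW/w_0))$ so that the right-hand side is at most $n^{-4}$.

\emph{Part (iv).} We claim that at every node of the tree, with face $J$ and price $q$,
\begin{equation}\label{eq:sound}
\Delta\big(J,\ q+\E[z_\omega]\big)\le\E\big[\Delta(J_\omega,q_\omega+z_\omega)\big],
\end{equation}
where both expectations are conditioned on reaching the node. This is trivial at leaves. At a repair it follows from convexity, because $q$ is the expected price of the next node.

Consider a sweep. Let $z^t$ and $e_t$ be the expectations of $z_\omega$ and of $\Delta(J_\omega,q_\omega+z_\omega)$, conditioned on entering one of the side calls $t,\dots,m$. We show by downward induction that
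\begin{equation}\label{eq:rung}
\Delta\big([S_t,B],\ q_t(\tau_{t-1})+z^t\big)\le e_t.
\end{equation}
For $t=m$ this is~\eqref{eq:sound} for side call $m$, since $q_m(\tau)$ does not depend on $\tau$ on $B\setminus S_m$.

Let $t<m$ and $y=q_t(\tau_t)+z^{t+1}$. The vector $z^{t+1}$ vanishes on $P$, so $[S_t,S_{t+1}]$ is solid at $y$. Consider a swap $S_{t+1}-i+j$ within $[S_t,B]$. If $j\in P$, its gain at $y$ equals its gain at $q$, which is not positive because $S_{t+1}$ is a rung. If $j\notin P$, then by Step~2 its gain at $y$ is at most
\[
a/2-\tau_t-\theta_t(\tau_t)+w/40\le0.
\]
Lemma~\ref{lem:defect}(iii) and~\eqref{eq:glue} now give $\Delta([S_t,B],y)\le\Delta([S_{t+1},B],y)\le e_{t+1}$. Take this inequality with weight $\tau_{t-1}/\tau_t$, and~\eqref{eq:sound} for side call $t$ with the remaining weight. These weights are the conditional probabilities, and they average $q_t(\tau_t)$ and $q_t(0)$ to $q_t(\tau_{t-1})$. So convexity gives~\eqref{eq:rung}.

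Since $q=\frac12q_0(h)+\frac12q_0(-h)$, averaging~\eqref{eq:rung} for $t=0$ with~\eqref{eq:sound} for the reverse call proves the claim.

Only open leaves contribute to the right-hand side of~\eqref{eq:sound}. By part (ii), the assumption on the root, and Lemma~\ref{lem:defect}(ii), each of them has defect $O(nW_D)$. So the defect of the root at $p+\bar z$ is $O(w_0/n^3)$, and Lemma~\ref{lem:defect}(ii) completes the proof.
\end{proof}

\section{Computing Demand Queries and Optimal Contracts}

In this section we prove our main result. By Lemma~\ref{lem:closure}, a demand query is the same as maximizing an integer-valued ASC function.

\begin{theorem}\label{thm:demand}
Given $L\ge2$ and value oracle access to an ASC function $u:2^N\to\mathbb Z$ with $|u|\le2^L$, a maximizer of $u$ can be found deterministically in time $n^{O(\log^2n)}L^{O(\log n)}$.
\end{theorem}

Section~\ref{sec:approx} uses \Test{} to optimize approximately, and Section~\ref{sec:exact} uses it to pass from approximate to exact optimization. We call a procedure \emph{fast} if it uses $n^{O(\log n)}$ operations and oracle calls. A solver for $u$ also serves any function obtained by raising endpoints, since the raised sets can be compared separately.

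\subsection{Approximate Demand from an Anchor}\label{sec:approx}

Fix a constant $\gamma\in(0,1/3)$.

\begin{definition}[Anchor]
An \emph{anchor of scale $\sigma>0$} consists of two $\sigma$-optimal sets $U_1,U_2$ and a vector $z\in\{0,\pm1,\pm2\}^N$ such that $z(N)=0$, $z(U_1)\le-\gamma n$ and $z(U_2)\ge\gamma n$.
\end{definition}

An anchor provides a line in price space along which demand becomes central in both directions. This is what the base routine needs.

\begin{proposition}\label{prop:approx}
There is a constant $\gamma_1>0$, depending on $\gamma$, such that the following holds for $k=\lfloor\gamma_1n\rfloor$ and every constant $c'>0$. Given a solver and an anchor of scale $\sigma$, a fast procedure finds a $(\sigma/n^{c'})$-optimal set.
\end{proposition}
\begin{proof}
Let $\eps=\sigma/n^{c'}$. Let $v$ be the best value seen so far, initially $\max\{u(\emptyset),u(N),u(U_1)\}$. Obtain $g$ from $u$ by raising the values of $\emptyset$ and $N$ to $v+\eps/2$. Then $g$ is ASC, and $\emptyset$, $N$, $U_1$ and $U_2$ are $2\sigma$-optimal for it.

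Run \Test{} on the face $2^N$ with $p=0$, $w_0=\eps/(2n)$ and $W=1000\sigma/(\gamma n)$. If it accepts, then Theorem~\ref{thm:test}(iv) with the zero family gives $\max u\le v+\eps$, and we are done. If it returns a witness $U$, then $u(U)>v+\eps/4$, and we update $v$ and repeat. This happens at most $4n^{c'}$ times.

It remains to give the base routine for a call $(J,q,a,b)$ at depth $d$ with $w\ge W_d$. Fewer than $k$ items are fixed in $J$. Set $z$ to zero on these items, and then move other entries toward zero in unit steps until the sum vanishes again. This changes $z$ by at most $4k$ in the $\ell_1$ norm. Multiply the result by $\eta=W_d/40$ and call it $r$. Then $\|r\|_\infty\le2\eta\le\min\{a,b\}$.

Let $M=\max g$. We have $g_r(U_1)\ge M-2\sigma+\eta(\gamma n-4k)$. By Theorem~\ref{thm:test}(ii), the endpoints of $J$ are $(2\sigma+40C_1k\eta)$-optimal. So Lemma~\ref{lem:forcing} shows that both $g_r(U_1)$ and $\max_Jg_r$ are at least
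\[
M+\eta\gamma n-6\sigma-(80C_1+8)\eta k\ \ge\ M+\eta\gamma n/2.
\]
Here we used $\eta\gamma n\ge25\sigma$, and we chose $\gamma_1\le c_0$ with $(80C_1+8)\gamma_1\le\gamma/4$. On the other hand, $r(N)=0$ implies that a set that is not central has $g_r$-value at most $M+2\eta k$, which is smaller.

At price $r$, walk from $[U_1,U_1]$ to $2^N$ by releasing items, and then to $J$ by fixing items. Every face on the way contains $U_1$ or contains $J$, so all its optimal sets are central. The walk therefore ends with a central set $V$ that is optimal in $J$ at $r$. By Theorem~\ref{thm:test}(ii),
\[
s(V)+r(V)\le g(A)-g_r(V)+\|q\|_1\le-\eta\gamma n/2+40C_1k\eta\le0.
\]
Lemma~\ref{lem:line} now gives a witness or some $\lambda_1\ge0$ such that $J$ is solid at $q+\lambda_1r$. In the same way, $U_2$ and $-r$ give a witness or some $\lambda_2\ge0$ such that $J$ is solid at $q-\lambda_2r$. If neither search finds a witness, then $J$ is solid at $q$ by convexity, and we accept.
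\end{proof}

\subsection{From Approximate to Exact Demand}\label{sec:exact}

In this subsection $k=\lfloor\gamma_2n\rfloor$ for a small absolute constant $\gamma_2$. A set $S$ is \emph{balanced} if $k/2\le|S|\le n-k/2$.

\begin{proposition}\label{prop:exact}
There are absolute constants $\gamma_2,c_2>0$ with the following property. Suppose that we have a solver, and an \emph{approximate oracle} that returns a $(\sigma/n^{c_2})$-optimal set at any price $p$ with $\|p\|_1\le\sigma$. Then a fast procedure reports either a maximizer of $u$ or a balanced $(\sigma/2)$-optimal set.
\end{proposition}

\paragraph{Parameters.}
Let
\[
\eps=\sigma/n^{c_2},\qquad\rho=n^4\eps,\qquad\eta=200^{-50}\rho/80,\qquad w_0=\rho/2,\qquad W=n^2\rho.
\]
We take $\gamma_2\le c_0$ so small that $\rho k\le\eta n/40$, $21k/\beta\le n/2000$ and $(C_1+1)k\le n$. For these $w_0$ and $W$, Theorem~\ref{thm:test} has $D=O(\log n)$ and $W_D\le n^{O(1)}\rho$, with constants that do not depend on $c_2$. We choose $c_2$ so that $W_D\le\sigma/n^3$.

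We call a set \emph{near-optimal} if it is $O(nW_D)$-optimal. Such a set is $O(\sigma/n^2)$-optimal, so we may stop as soon as we meet a balanced near-optimal set.

The next lemma is the key step. The certificate tree of an accepting run leaves most items untouched on most paths. It therefore certifies not just one price but many nearby prices, which turns an approximate guarantee into a strict one.

\begin{lemma}[Margin]\label{lem:margin}
Given a $\rho k$-optimal set $S$ with $|S|<k/2$, a fast procedure does one of the following:
\begin{enumerate}[label=(\alph*)]
\item it finds a balanced near-optimal set;
\item it finds a set $U\supsetneq S$ with $|U|<k/2$ and $u(U)\ge u(S)-\frac\rho2|U\setminus S|$;
\item it certifies that $u(S\cup V)\le u(S)-\frac\eta{10}|V|$ for all $V\subseteq N\setminus S$ with $|V|\le0.6n$.
\end{enumerate}
\end{lemma}
\begin{proof}
We run \Test{} up to ten times. Each run receives a set $Y$ with $|Y|\le n/10$ and produces the set $Y'$ for the next run. The first run receives $Y=\emptyset$.

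\emph{The root call.} Let $p=\frac\eta{10}\one-\frac\eta4\chi_Y$. Let $g$ equal $u$, except that $g(N)=u(S)+p(N\setminus S)$. Since $p(N\setminus S)\ge\eta n/20$, we have $g(N)\ge\max u+\eta n/40$. So the value of $N$ has been raised, and $g$ is ASC. The root call is $([S,N],p,\rho/4,\rho/4)$. Its endpoints are $(\rho k+\eta n)$-optimal at $p$, so Theorem~\ref{thm:test} applies.

We interrupt the run if a call has a balanced endpoint, or if a repair is run with a central set. That set is near-optimal by Theorem~\ref{thm:test}(ii), so we are in case (a). An endpoint changes by at most $C_1k$ items in each step. Until an interruption, every call thus has $|A|<k/2$ and $|N\setminus B|<k/2$. In particular, no call has a small face, and no retreat call is made.

\emph{The base routine.} Let $K=\sigma/(2n)$. For every ordered pair of distinct free items $i,j$, query the approximate oracle at
\[
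q+K\big(\chi_{(N\setminus B)+j}-\chi_{A+i}\big).
\]
This price has $\ell_1$ norm at most $\sigma$. If some answer is a witness, return it. Otherwise accept.

Suppose that some $U\in J$ other than the endpoints has $s(U)<\eta n$, and take $i\in U\setminus A$ and $j\in B\setminus U$. By Theorem~\ref{thm:test}(ii), $U$ is $O(\sigma/n^2)$-optimal for $u$ at $q$. Relative to $U$, the added prices charge at least $K$ to every set outside $[A+i,B-j]$. So the answer lies in this face, and its slack is less than $\eta n+\eps<W/20$. It is therefore a witness. Hence the routine accepts only if all sets other than the endpoints have slack at least $\eta n$. In that case $J$ is solid at $q+z$ for every $z$ that is supported on the free items and has $z(N)=0$ and $\|z\|_\infty\le\eta$.

\emph{If the root returns a witness $U$.} We have
\[
\tfrac\rho4|N\setminus U|>s(U)=g(N)-u(U)-p(N\setminus U)\ge\tfrac{\eta n}{40}-\tfrac\eta{10}|N\setminus U|,
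\]
and so $|N\setminus U|>k$. The inequality $s(U)<\frac\rho4|U\setminus S|$ gives $u(U)\ge u(S)-\frac\rho2|U\setminus S|$. We are in case (a) if $|U|\ge k/2$, and in case (b) otherwise.

\emph{If the root accepts.} At each sweep, the random path enters the last side call with probability $\mu_m/2\ge\beta/20$, and the dimension then drops by $|P|$. The total drop along any path is less than $k$. Hence
\[
\E|N\setminus G_\omega|\le|S|+20k/\beta\le n/2000.
\]
Call a leaf \emph{good} if it is not open, all widths on its path are at least $40\eta$, and $|G_\omega|\ge0.9n$. By Theorem~\ref{thm:test}(iii) and Markov's inequality, these conditions fail with probabilities at most $1/n$, $1/200$ and $1/200$. Let $\pi_i$ be the probability that $\omega$ is good and $i\in G_\omega$. Then $\sum_i(1-\pi_i)\le n/40$, so the set $Y'=\{i:\pi_i<3/4\}$ has at most $n/10$ items. We compute $Y'$ from the tree.

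Now fix $V\subseteq N\setminus S$ with $|V|\le0.6n$. The following vectors are used only in the analysis. At good leaves let
\[
z_\omega=\eta\Big(\frac{|V\cap G_\omega|}{|G_\omega|}\chi_{G_\omega}-\chi_{V\cap G_\omega}\Big),
\]
and at all other leaves let $z_\omega=0$. Every good leaf was accepted by the base routine, so this family is admissible. At a good leaf, $z_\omega\le-\eta/3$ on $V\cap G_\omega$. Thus $\bar z_i\le-\eta\pi_i/3$ for $i\in V$, and $\bar z(V)\le-\frac\eta4|V\setminus Y'|$. Theorem~\ref{thm:test}(iv) gives
\[
u(S\cup V)-u(S)\le p(V)+\bar z(V)+\frac\rho n
\le-\frac{3\eta}{20}|V|+\frac\eta4\big(|V\cap Y'|-|V\cap Y|\big)+\frac\rho n.
\]
If all ten runs accept, we average these inequalities. The middle terms telescope, and their average is at most $\frac\eta{40}|V|$. So $u(S\cup V)-u(S)\le-\frac\eta8|V|+\rho/n$. For large $n$ this gives (c), which is trivial when $V=\emptyset$.
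\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:exact}]
We describe a procedure that either finds a balanced near-optimal set or outputs a candidate. The candidate is a maximizer whenever $u$ has a maximizer $T$ with $|T|\le n/2$. Running the procedure on $u$ and on its complement, and taking the better candidate, proves the proposition.

\emph{Finding a set with a margin.} Query the approximate oracle at $\frac\rho n\one$. The answer $U_0$ is $2\rho$-optimal, and if $T$ exists then $|U_0|\le n/2+1$. If $U_0$ is balanced, we stop. If $|U_0|>n-k/2$, then $T$ does not exist and we output $U_0$. Otherwise we set $Q=U_0$ and repeat the following round.

Compute a ladder of $[\emptyset,Q]$, and cut it at the first $m$ with $S_m=Q$ or $\tau_m>\rho$. Set $\tau_m=\rho$ and $S=S_m$, and let $\Psi=u(S)+\rho|S|=\varphi_{[\emptyset,Q]}(\rho)$. We will see that $\Psi$ only increases. So $\Psi\ge u(U_0)$, and $S$ is $(2+|S|)\rho$-optimal.
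\begin{itemize}
\item If $|S|\ge k/2$, stop. The set $S$ is balanced, because $|Q|\le k/2+1$ in every round.
\item Otherwise, if some swap $S_t-i+j$ with $1\le t\le m$ improves $u(S_t)$ by more than $\eps$, set $Q=S+j$.
\item Otherwise apply Lemma~\ref{lem:margin} to $S$. Stop in case (a), set $Q=U$ in case (b), and leave the loop in case (c).
\end{itemize}
After a swap, $\varphi_{[\emptyset,S+j]}$ exceeds $\varphi_{[\emptyset,S]}$ by more than $\eps$ at $\tau_{t-1}$. By Lemma~\ref{lem:faces}(iii) the same holds at $\rho$, so $\Psi$ increases by more than $\eps$. In case (b), $\Psi$ increases by at least $\rho/2$. Since $\Psi\le\max u+\rho n$, there are $O(n^5)$ rounds.

\emph{The candidate.} Let $\eta'=\eta/10$. Choose any $H\supseteq S$ with $|H|=\lfloor n/10\rfloor$, and compute a ladder of $[\emptyset,H]$. It has at most $n+1$ rungs. So some rung $S^*$ is optimal in $[\emptyset,H]$ on an interval of discounts $[\tau,\tau+\delta]\subseteq[0,\eta']$, where $\delta=\eta'/(n+1)$. This rung is near-optimal, since $u(S^*)+\tau|S^*|\ge u(S)$. If $|S^*|\ge k/2$, it is balanced and we stop. Otherwise the face of all sets that avoid $H\setminus S^*$ is small, and we output its optimum.

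\emph{Correctness.} Suppose that $T$ exists, and let $B=H\cup T$. We must show that some maximizer avoids $H\setminus S^*$.

Consider the ladder of the last round of the loop, and let $t_0$ be the first index with $\tau_{t_0}\ge\eta'$. We claim that for $t_0\le t\le m$, the rung $S_t$ is optimal in $[S_t,B]$ at discount $\eta'-(m-t)\eps$. For $t=m$ this is case (c), as $|B\setminus S|\le0.6n$. For $t<m$, give the discount $\tau_t$ to the items of $S_{t+1}\setminus S_t$, and the discount $\eta'-(m-t)\eps$ to those of $B\setminus S_{t+1}$. Within $[S_t,B]$, no superset improves $S_{t+1}$, by induction. No subset improves it, since it is a rung. No swap improves it, since the two discounts differ by at least $\eps$. So $S_{t+1}$ is optimal, and so is $S_t$, which ties with it. Reducing the discount on $S_{t+1}\setminus S_t$ keeps $S_t$ optimal, which proves the claim.

Now give the discount $\eta'$ to the items of $S_{t_0}$, and $\eta'-(n+1)\eps$ to all others. The same three checks show that $S_{t_0}$ is optimal in $[\emptyset,B]$. Hence
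\[
\varphi_{[\emptyset,B]}(\eta')-\varphi_{[\emptyset,H]}(\eta')\le n(n+1)\eps<\delta.
\]
By Lemma~\ref{lem:faces}(iii), the difference is also less than $\delta$ at $\tau+\delta$. So no set with more than $|S^*|$ items is optimal in $[\emptyset,B]$ at discount $\tau$, since such a set would beat $S^*$ by at least $\delta$ at $\tau+\delta$.

At discount $\tau$, start from $S^*$ and add the items of $B\setminus H$ to the top of $[\emptyset,H]$, one at a time. By Lemma~\ref{lem:faces}(ii), each step keeps the optimal set, enlarges it, or swaps in the new item. We have just ruled out an enlargement. So some set that avoids $H\setminus S^*$ is optimal in $[\emptyset,B]$ at discount $\tau$. By Lemma~\ref{lem:ladder}, one of its subsets is optimal in $[\emptyset,B]$ at discount $0$. Since $T\subseteq B$, this subset is a maximizer of $u$.
\end{proof}

\subsection{Putting It All Together}

\begin{proof}[Proof of Theorem~\ref{thm:demand}]
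Let $\gamma=\gamma_2/7$. All solver calls are answered by recursion. We maintain an anchor and halve its scale in each phase. Initially $\sigma=2^{L+1}$, the sets $U_1$ and $U_2$ are disjoint and have $\lfloor n/2\rfloor$ items each, and $z=\chi_{U_2}-\chi_{U_1}$. Once $\sigma<1$, the set $U_1$ is a maximizer.

\emph{One phase.} If $\|p\|_1\le\sigma$, then our anchor is an anchor of scale $2\sigma$ for $u_p$. So Proposition~\ref{prop:approx}, with $c'=c_2+1$, provides the approximate oracle. We apply Proposition~\ref{prop:exact}, and either finish or obtain a balanced $(\sigma/2)$-optimal set $U_1'$.

Let $R$ be the larger of $U_1'$ and $N\setminus U_1'$. We apply Proposition~\ref{prop:exact} again, now to the projection $u^R$. The approximate oracle for $u$ serves $u^R$ as well. Optimizing over a small face of $u^R$, and in particular evaluating $u^R$, amounts to optimizing $u$ over a face of dimension at most $n-\lfloor\gamma_2|R|\rfloor$. One such optimization extends the set found for $u^R$ to a subset of $N$ of the same value. So we either finish, or obtain a $(\sigma/2)$-optimal set $U_2'$ whose intersection with $R$ is balanced in $R$.

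We can now choose three sets of $\lceil\gamma n\rceil$ items each: $E_1\subseteq R\cap U_2'$, $E_2\subseteq R\setminus U_2'$, and a set $E_3\subseteq N\setminus R$ that lies entirely inside or entirely outside $U_2'$. Let $z$ equal $\zeta_i$ on $E_i$ and zero elsewhere, where $\zeta_1+\zeta_2+\zeta_3=0$. In units of $\lceil\gamma n\rceil$, the value $z(U_1')$ is $\zeta_3$ or $-\zeta_3$, and the value $z(U_2')$ is $\zeta_1$ or $-\zeta_2$. Setting these values to $-1$ and $1$, respectively, determines $\zeta_1,\zeta_2,\zeta_3\in\{0,\pm1,\pm2\}$. This gives an anchor of scale $\sigma/2$.

\emph{Running time.} There are at most $L+2$ phases. Each phase nests one fast procedure inside another, so it makes $n^{O(\log n)}$ solver calls. Each of them has dimension at most $(1-\gamma_3)n$, for an absolute constant $\gamma_3>0$.

Every price passed to the solver is obtained from $\sigma$ and from values of $u$ in $O(\log n)$ successive steps, with $O(1)$ steps for each level of \Test. Each step forms linear combinations of earlier numbers, whose coefficients have magnitude $n^{O(1)}$ and a common denominator $n^{O(1)}$. This includes the line search, where $\lambda z=-s(U)\,z/z(U)$ unless $\lambda=0$. Repeated rounds within a call do not lengthen this sequence, since each is computed afresh from the parameters of the call. After clearing denominators, every recursive instance therefore has $L+O(\log^2n)$ bits. The probabilities $\pi_i$ are used only to define $Y'$, and can be computed exactly in time $n^{O(\log n)}L^{O(1)}$. The running time thus satisfies
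\[
\mathcal T(n,L)\le n^{O(\log n)}\Big(L\cdot\mathcal T\big((1-\gamma_3)n,\ L+O(\log^2n)\big)+L^{O(1)}\Big).
\]
The recursion has depth $O(\log n)$, so $\mathcal T(n,L)\le n^{O(\log^2n)}L^{O(\log n)}$.
\end{proof}

\begin{corollary}\label{cor:contract}
For an ASC reward function $f$ and additive costs with $L$-bit data, all critical values and an optimal contract can be computed deterministically, with value oracle access to $f$, in time $n^{O(\log^2n)}L^{O(\log n)}$.
\end{corollary}
\begin{proof}
By Proposition~\ref{prop:known}, the Eisner--Severance technique needs polynomially many best responses. Every point $\alpha$ at which it needs one, and every crossing point of two lines, is a fraction with denominator at most $2^L$. Distinct fractions of this kind differ by at least $2^{-2L}$. So any maximizer of $(\alpha+2^{-2L-1})f(S)-c(S)$ is a best response to $\alpha$, with ties broken toward larger $f(S)$. This function is ASC and has $O(L+\log n)$-bit data, so Theorem~\ref{thm:demand} applies.
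\end{proof}

\end{document}
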